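\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathcal{S}(\mathbb{R}^d)}
\newcommand{\Fk}{\mathcal{F}_k}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal functions and the fractional Leibniz rule]{A maximal function proof of the fractional Leibniz rule for the Dunkl Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fractional Leibniz rule of Bui and Mukherjee for the Dunkl Laplacian $\Delta_k$,
$$\|(-\Delta_k)^s(fg)\|_{p}\lesssim \|(-\Delta_k)^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{\widetilde p_1}\|(-\Delta_k)^sg\|_{\widetilde p_2},$$
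for every reflection group, every $s>0$ and their whole range of exponents. The error in the naive product rule is written as one absolutely convergent integral over scales, which is then cut at a scale depending on the point. No paraproducts, square functions, singular integrals or vector-valued inequalities are needed. The only $L^p$ boundedness theorem we quote is the maximal ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $s>0$, let $(-\Delta)^s$ be the Fourier multiplier on $\Rd$ with symbol $|\xi|^{2s}$. Its action on a product of Schwartz functions is controlled by the \emph{fractional Leibniz rule}
\begin{equation}\label{classical}
\|(-\Delta)^s(fg)\|_{L^p}\lesssim \|(-\Delta)^sf\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{\widetilde p_1}}\|(-\Delta)^sg\|_{L^{\widetilde p_2}},
\end{equation}
where the exponents lie in $(1,\infty)$ and
\begin{equation}\label{exponents}
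1/p=1/p_1+1/p_2=1/\widetilde p_1+1/\widetilde p_2 .
\end{equation}
Estimates of this kind go back to Kato--Ponce \cite{KP}; see Grafakos--Oh \cite{GO} for the history and for a wider range of exponents. They are usually derived from Littlewood--Paley theory or from the Coifman--Meyer theorem. The following works supply the ideas on which the present paper is built.
\begin{itemize}
\item Kenig--Ponce--Vega \cite{KPV} estimated the remainder left after subtracting $g(-\Delta)^sf+f(-\Delta)^sg$ from $(-\Delta)^s(fg)$. D'Ancona \cite{DA} gave a short proof of such estimates by square functions, for a restricted range of indices.
\item Bourgain--Li \cite{BL} proved \eqref{classical} in $L^\infty$, and Oh--Wu \cite{OW} treated the $L^1$ endpoint. Square functions are not available there. They are replaced by a commutator gain and an optimized splitting of the sum over frequencies.
\item Hedberg \cite{He} split an integral over scales at a radius determined by a maximal function. Maz'ya--Shaposhnikova \cite{MS} obtained pointwise interpolation inequalities for derivatives in this spirit.
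\end{itemize}

Consider now a root system in $\Rd$ with reflection group $G$ and multiplicity function $k\geq0$. Let $\mu_k$, $\Fk$ and $\Delta_k$ be the associated measure, Dunkl transform and Dunkl Laplacian (see Section \ref{sec prel}). We write $\|\cdot\|_q$ for the norm of $L^q(\Rd,d\mu_k)$ and put
$$L=-\Delta_k,\qquad L^sf=\Fk^{-1}\big(|\cdot|^{2s}\Fk f\big).$$
The Leibniz rule for $L^s$ was first studied by Wr\'obel \cite{W}, for $G=\mathbb Z_2^d$ and one $G$-invariant factor. Bui and Mukherjee reported a gap in that argument and proved the general result.

\begin{thm}[{\cite[Theorem 1.2]{BM}}]\label{thm BM}
Suppose that $s>0$ and that $p,p_1,p_2,\widetilde p_1,\widetilde p_2\in(1,\infty)$ obey \eqref{exponents}. Then all $f,g\in\Sd$ satisfy
\begin{equation}\label{leibniz}
\|L^s(fg)\|_p\lesssim\|L^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{\widetilde p_1}\|L^sg\|_{\widetilde p_2}.
\end{equation}
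\end{thm}

The proof in \cite{BM} splits $fg$ into three paraproducts. It uses the support theorem for Dunkl translations \cite{AAS}, the Dunkl Littlewood--Paley inequalities, the Dunkl maximal operator \cite{TX}, and a decay estimate for $L^sf$ derived from Gaussian heat kernel bounds. Bui--Han--Mukherjee \cite{BHM} later extended the rule to Besov and Triebel--Lizorkin spaces, which gives a second proof. That proof uses two paraproducts, the same support theorem, a sampling formula, the Fefferman--Stein inequality and the square function characterization of $L^p$.

Our purpose is to prove Theorem \ref{thm BM} without these tools. Some endpoints require no additional argument, so we include them.

\begin{thm}\label{thm main}
The inequality \eqref{leibniz} holds for all $s>0$ and $f,g\in\Sd$ whenever $1\leq p<\infty$ and $p_1,p_2,\widetilde p_1,\widetilde p_2\in(1,\infty]$ obey \eqref{exponents}.
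\end{thm}

\begin{rem}
Some of the added cases are also within the scope of \cite{BHM}, although the Triebel--Lizorkin estimate there requires finite exponents on the differentiated factors. We do not consider $p<1$ or the other function spaces of that paper.
\end{rem}

By H\"older's inequality, it is enough to estimate the remainder
$$\mathcal R(f,g)=L^s(fg)-g\,L^sf-f\,L^sg.$$
At a small scale $t$, each term of $\mathcal R(f,g)$ contains the high frequency part of one function, which has size $t^{2s}$. It also contains a second factor of size $t^\eps$, coming from the other function. This extra power makes the integral over scales converge absolutely, so no orthogonality between scales is needed. The sizes are measured by the following operator.

\begin{defn}\label{def M}
Let $H_t(x,y)$ be the Dunkl heat kernel and let $0<\eps<1$. For $t>0$ set
$$w_t(x,y)=\int_1^\infty H_{rt^2}(x,y)\,\frac{dr}{r^3},\qquad W_t(x,y)=\Big(1+\frac{|x-y|}{t}\Big)^{\eps}w_t(x,y),$$
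and
$$W_tu(x)=\int W_t(x,y)u(y)\,d\mu_k(y),\qquad Mu=|u|+\sup_{t>0}W_t|u|.$$
\end{defn}

Theorem \ref{thm main} follows quickly from the next estimate, which involves no Lebesgue exponents. Here $M^2=M\circ M$.

\begin{thm}\label{thm dom}
Let $s>0$ and $0<\eps<\min\{1,2s\}$. For $f,g\in\Sd$ and measurable $h\geq0$,
$$\int|\mathcal R(f,g)|\,h\,d\mu_k\lesssim\int\big[M^2(L^sf)\,M^2g+M^2f\,M^2(L^sg)\big]\,Mh\,d\mu_k.$$
\end{thm}

Section \ref{sec prel} lists everything that we quote: the basic theory of the Dunkl transform and heat semigroup, two formulas of R\"osler, and the maximal ergodic theorem. Section \ref{sec ingr} contains three short lemmas, and Section \ref{sec proofs} contains the proofs of Theorems \ref{thm dom} and \ref{thm main}. Integrals without limits are over $\Rd$. Constants implied by $\lesssim$ may depend on the root system, $k$, $s$, $\eps$, the exponents and fixed cutoff functions, and on nothing else.

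\section{Preliminaries on Dunkl theory}\label{sec prel}

Unless another source is given, the facts in this section can be found in \cite{dJ,Rnotes}. Let $R\subset\Rd$ be a root system with $|\lambda|^2=2$ for $\lambda\in R$. The reflections $\sigma_\lambda x=x-\langle x,\lambda\rangle\lambda$ generate the group $G$, and $k:R\to[0,\infty)$ is $G$-invariant. Put
$$\gamma_k=\sum_{\lambda\in R}k(\lambda),\qquad d_k=d+\gamma_k,\qquad d\mu_k(x)=c_k\prod_{\lambda\in R}|\langle x,\lambda\rangle|^{k(\lambda)}dx,$$
with $c_k$ chosen so that $\int e^{-|x|^2/2}d\mu_k(x)=1$.

\subsection{Dunkl operators and the Dunkl transform}
For $e\in\Rd$ the Dunkl operator $T_e$ is
$$T_eu(x)=\partial_eu(x)+\sum_{\lambda\in R}\frac{k(\lambda)}2\langle\lambda,e\rangle\frac{u(x)-u(\sigma_\lambda x)}{\langle x,\lambda\rangle}.$$
We write $T_j$ when $e$ is the $j$th coordinate vector, and $\Delta_k=\sum_jT_j^2$. The Dunkl kernel $E_k$ is the entire function on $\mathbb C^d\times\mathbb C^d$ with $T_jE_k(\cdot,y)=y_jE_k(\cdot,y)$ and $E_k(0,y)=1$. It is symmetric, and $E_k(cx,y)=E_k(x,cy)$ for $c\in\mathbb C$. The Dunkl transform
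$$\Fk u(\xi)=\int u(x)E_k(-ix,\xi)\,d\mu_k(x)$$
is a bijection of $\Sd$, preserves radial functions, and extends to a unitary operator on $L^2(d\mu_k)$. Its inverse has kernel $E_k(ix,\xi)$, and $\Fk(T_eu)(\xi)=i\langle e,\xi\rangle\Fk u(\xi)$ for $u\in\Sd$. For $m\in C_c^\infty(\Rd)$, $t>0$ and $u\in L^2(d\mu_k)$ we write
$$m(tD)u=\Fk^{-1}\big(m(t\,\cdot)\Fk u\big).$$

\subsection{R\"osler's formulas}
By \cite{R99}, for each $y\in\Rd$ there is a probability measure $\nu_y$, supported in $\{|\eta|\leq|y|\}$, such that
\begin{equation}\label{laplace}
E_k(z,y)=\int e^{\langle z,\eta\rangle}d\nu_y(\eta),\qquad z\in\mathbb C^d.
\end{equation}
For $|\eta|\leq|y|$ let
$$A=A(x,y,\eta)=\big(|x-\eta|^2+|y|^2-|\eta|^2\big)^{1/2}.$$
This is a $1$-Lipschitz function of $x$. If $\Phi=\Phi_0(|\cdot|)$ is a radial Schwartz function, the formula for its Dunkl translates \cite{R03} (see also \cite{TX}) states that
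\begin{equation}\label{radial}
\int E_k(ix,\xi)E_k(-iy,\xi)\,\Fk\Phi(\xi)\,d\mu_k(\xi)=\int\Phi_0\big(A(x,y,\eta)\big)\,d\nu_y(\eta).
\end{equation}
The left side is symmetric in $x$ and $y$, and the formula is often written with their roles exchanged.

\subsection{The heat semigroup}
The semigroup $e^{t\Delta_k}$ has the positive symmetric kernel
\begin{equation}\label{heat}
H_t(x,y)=\frac{e^{-(|x|^2+|y|^2)/4t}}{(2t)^{d_k/2}}E_k\Big(\frac x{2t},y\Big)=\frac1{(2t)^{d_k/2}}\int e^{-A^2/4t}\,d\nu_y(\eta),
\end{equation}
and $\int H_t(x,y)\,d\mu_k(y)=1$. It is therefore a measurable semigroup of contractions of both $L^1(d\mu_k)$ and $L^\infty$. For such semigroups, the Hopf--Dunford--Schwartz maximal ergodic theorem \cite[Section VIII.7]{DS} gives
\begin{equation}\label{HDS}
\|u^*\|_q\leq C_q\|u\|_q\quad(1<q\leq\infty),\qquad\text{where }u^*=\sup_{T>0}\frac1T\int_0^Te^{t\Delta_k}|u|\,dt.
\end{equation}

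\section{Ingredients for the proofs}\label{sec ingr}

\subsection{The maximal operator}
The Gaussian bounds for $H_t$ involve the distance between the orbits of $x$ and $y$, whereas the weight in Definition \ref{def M} involves $|x-y|$. To control this weight we only need the variance of the heat kernel. Its value is known from the theory of Dunkl processes \cite{RV}, and we recall the computation.

\begin{lem}\label{lem M}
The operator $M$ is bounded on $L^q(d\mu_k)$ for $2/(2-\eps)<q\leq\infty$. If $u$ is bounded, then $Mu$ is finite everywhere.
\end{lem}

\begin{proof}
Since $H_{1/2}(x,\cdot)$ has integral $1$,
$$\int E_k(x,y)e^{-|y|^2/2}\,d\mu_k(y)=e^{|x|^2/2}.$$
Apply $T_j$ or $\Delta_k$ in $x$; by \eqref{laplace} we may do so under the integral sign. The integrand is multiplied by $y_j$ or $|y|^2$, and the right side by $x_j$ or $|x|^2+d_k$. So the probability measure $H_{1/2}(x,y)\,d\mu_k(y)$ has mean $x$ and variance $d_k$. By scaling, $\int|x-y|^2H_t(x,y)\,d\mu_k(y)=2d_kt$. Consequently
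$$\int\Big(1+\frac{|x-y|}t\Big)^2w_t(x,y)\,d\mu_k(y)\leq2\int_1^\infty(1+2d_kr)\,\frac{dr}{r^3}\lesssim1 .$$
Also, for $v\geq0$,
$$\int w_t(x,y)v(y)\,d\mu_k(y)\leq\sum_{n\geq0}2^{-3n}\int_0^{2^{n+1}}e^{rt^2\Delta_k}v(x)\,dr\lesssim v^*(x).$$
H\"older's inequality with exponents $2/\eps$ and $a=2/(2-\eps)$ now gives $W_t|u|\lesssim[(|u|^a)^*]^{1/a}$, uniformly in $t$. The lemma follows from this and \eqref{HDS}.
\end{proof}

\subsection{Kernels of radial multipliers}
As in \cite{ADH,TX}, we compare radial kernels by means of \eqref{radial}.

\begin{lem}\label{lem kernel}
Let $m\in C_c^\infty(\Rd)$ be radial. Then $m(tD)u(x)=\int K_t(x,y)u(y)\,d\mu_k(y)$ for $u\in L^2(d\mu_k)$, where $|K_t(x,y)|\lesssim w_t(x,y)$ and
$$|K_t(x,y)-K_t(x',y)|\lesssim\frac{|x-x'|}t\,w_t(x,y)\qquad\text{if }|x-x'|\leq t.$$
\end{lem}

\begin{proof}
Write $\Fk^{-1}m=\Phi_0(|\cdot|)$ with $\Phi_0\in\mathcal S(\mathbb R)$. By Plancherel's theorem and \eqref{radial}, the kernel is
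$$K_t(x,y)=t^{-d_k}\int\Phi_0(A/t)\,d\nu_y(\eta).$$
Insert \eqref{heat} into the definition of $w_t$ and keep only $r\geq(1+A/t)^2$, where $e^{-A^2/4rt^2}\geq e^{-1/4}$. This gives
$$w_t(x,y)\gtrsim t^{-d_k}\int(1+A/t)^{-d_k-4}\,d\nu_y(\eta).$$
Now $|\Phi_0(a)|+|\Phi_0'(a)|\lesssim(1+a)^{-d_k-4}$ for $a\geq0$. The first bound is immediate. The second follows by the mean value theorem, since $A$ is $1$-Lipschitz in $x$.
\end{proof}

\subsection{Products of low frequency functions}
Put $\kappa=2(1+\gamma_k)$. The next lemma is known with $2$ in place of $\kappa$ (see \cite{AAS,BM}). The value of the constant is irrelevant for us, so an elementary argument of real Paley--Wiener type, as in \cite{Ba}, is enough.

\begin{lem}\label{lem support}
Let $u,v\in\Sd$ and $b>0$. If $\Fk u$ and $\Fk v$ vanish for $|\xi|>b$, then $\Fk(uv)$ vanishes for $|\xi|>\kappa b$.
\end{lem}

\begin{proof}
Let $[F]_n$ be the supremum of $|\partial_{z_1}\cdots\partial_{z_n}F(x)|$ over $x\in\Rd$ and $|z_1|,\dots,|z_n|\leq1$. The inversion formula and \eqref{laplace} give $[u]_n\leq b^n\|\Fk u\|_1$, and likewise for $v$. By the ordinary product rule, $[uv]_n\leq C(2b)^n$ with $C$ independent of $n$. Next,
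$$\frac{F(x)-F(\sigma_\lambda x)}{\langle x,\lambda\rangle}=\int_0^1(\partial_\lambda F)\big((1-r)x+r\sigma_\lambda x\big)\,dr,$$
and the linear maps $(1-r)I+r\sigma_\lambda$ have norm at most $1$. Hence $[T_eF]_n\leq(1+\gamma_k)[F]_{n+1}$ for every unit vector $e$. By Plancherel's theorem,
$$\int\langle e,\xi\rangle^{2n}|\Fk(uv)(\xi)|^2d\mu_k(\xi)=\Big|\int T_e^{2n}(uv)\,\overline{uv}\,d\mu_k\Big|\leq C(\kappa b)^{2n}\|uv\|_1 .$$
Letting $n\to\infty$ shows that $\Fk(uv)$ vanishes where $|\langle e,\xi\rangle|>\kappa b$. Since $e$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of the fractional Leibniz rule}\label{sec proofs}

\subsection{Two pointwise estimates}
Let $s>0$ and $0<\eps<\min\{1,2s\}$. Fix a radial $\phi\in C_c^\infty(\Rd)$, supported in the unit ball and equal to $1$ near the origin. The high frequency part of $f\in\Sd$ at scale $t$ is
$$Q_tf=f-\phi(tD)f .$$
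Suppose that $f\not\equiv0$. Then $f$ and $L^sf$ are bounded, continuous and not identically zero, so $Mf$ and $M(L^sf)$ are positive and finite everywhere. Define
$$\rho_f(x)=\Big(\frac{Mf(x)}{M(L^sf)(x)}\Big)^{1/(2s)},\qquad\Omega_tf(x)=Mf(x)\,\min\Big\{1,\frac t{\rho_f(x)}\Big\}^{\eps}.$$
From the definition and $\eps<2s$ we get, for all $r,t>0$,
\begin{equation}\label{omega}
\min\{Mf,\,t^{2s}M(L^sf)\}\leq\Omega_tf,\qquad\Omega_rf\leq\max\{1,r/t\}^\eps\,\Omega_tf .
\end{equation}
Part (ii) below is a two-point inequality of the kind studied by Haj\l asz \cite{Ha}.

\begin{lem}\label{lem pointwise}
For $0\not\equiv f\in\Sd$, $t>0$ and $x,y\in\Rd$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|Q_tf(x)|\lesssim\min\{Mf(x),\,t^{2s}M(L^sf)(x)\}\leq\Omega_tf(x)$;
\item $|f(x)-f(y)|\lesssim(1+|x-y|/t)^\eps\,\big(\Omega_tf(x)+\Omega_tf(y)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
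The functions $\chi(\xi)=-\langle\xi,\nabla\phi(\xi)\rangle$ and $\widetilde\chi(\xi)=|\xi|^{-2s}\chi(\xi)$ are radial and belong to $C_c^\infty(\Rd\setminus\{0\})$. Put
$$f_r=\chi(rD)f=r^{2s}\,\widetilde\chi(rD)L^sf .$$
Since $\chi(r\xi)=-r\partial_r[\phi(r\xi)]$, Fubini's theorem gives, at every point,
$$Q_tf=\int_0^tf_r\,\frac{dr}r,\qquad f-Q_tf=\int_t^\infty f_r\,\frac{dr}r .$$
By Lemma \ref{lem kernel}, $|\phi(tD)f|\lesssim Mf$ and $|f_r|\lesssim r^{2s}M(L^sf)$. This proves (i).

For (ii), let $\delta=|x-y|>0$. Apply the second bound of Lemma \ref{lem kernel} to both expressions for $f_r$, and use \eqref{omega}. For $r\geq\delta$ this gives
$$|f_r(x)-f_r(y)|\lesssim\frac\delta r\,\Omega_rf(x)\leq\Big(\frac\delta r\Big)^{1-\eps}\Omega_\delta f(x).$$
Hence, by (i) and because $\eps<1$,
\begin{align*}
|f(x)-f(y)|&\leq|Q_\delta f(x)|+|Q_\delta f(y)|+\int_\delta^\infty|f_r(x)-f_r(y)|\,\frac{dr}r\\
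&\lesssim\Omega_\delta f(x)+\Omega_\delta f(y).
\end{align*}
Finally, $\Omega_\delta f\leq(1+\delta/t)^\eps\,\Omega_tf$ by \eqref{omega}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[{\bf Proof of Theorem \ref{thm dom}}]
We may assume that $f,g\not\equiv0$. Choose a radial $0\leq\psi\in C_c^\infty(\Rd)$, supported in $\{|\xi|>\kappa\}$ and normalized so that $\int_0^\infty\psi(t\xi)\,t^{-1-2s}dt=|\xi|^{2s}$. By Fubini's theorem,
\begin{equation}\label{power}
L^su(x)=\int_0^\infty\psi(tD)u(x)\,\frac{dt}{t^{1+2s}},\qquad u\in\Sd.
\end{equation}
Thus $\mathcal R(f,g)=\int_0^\infty\mathcal R_t\,t^{-1-2s}dt$, where
$$\mathcal R_t=\psi(tD)(fg)-g\,\psi(tD)f-f\,\psi(tD)g .$$

The operator $\psi(tD)$ annihilates $f-Q_tf$ and $g-Q_tg$. By Lemma \ref{lem support} with $b=1/t$, it annihilates their product too. So under $\psi(tD)$ we may replace $f$ by $Q_tf$, $g$ by $Q_tg$, and $fg$ by $g\,Q_tf+f\,Q_tg-Q_tf\,Q_tg$. If $K_t$ is the kernel of $\psi(tD)$, we obtain
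\begin{align*}
\mathcal R_t(x)=\int K_t(x,y)\Big\{&Q_tf(y)\,[g(y)-g(x)]+Q_tg(y)\,[f(y)-f(x)]\\
&-Q_tf(y)\,Q_tg(y)\Big\}\,d\mu_k(y).
\end{align*}
Lemmas \ref{lem kernel} and \ref{lem pointwise} give $|\mathcal R_t|\lesssim I_t(f,g)+I_t(g,f)$, where
$$I_t(f,g)(x)=\int W_t(x,y)\,|Q_tf(y)|\,\big(\Omega_tg(x)+\Omega_tg(y)\big)\,d\mu_k(y).$$
Here the last term in the braces is covered by $|Q_tg(y)|\lesssim\Omega_tg(y)$.

We integrate against $h$. Using the symmetry of $W_t(x,y)$, and then Lemma \ref{lem pointwise}(i), we find
\begin{align*}
\int I_t(f,g)\,h\,d\mu_k&=\int\big(h\,W_t|Q_tf|+|Q_tf|\,W_th\big)\,\Omega_tg\,d\mu_k\\
&\lesssim\int\min\{M^2f,\,t^{2s}M^2(L^sf)\}\,\Omega_tg\;Mh\,d\mu_k .
\end{align*}
It remains to integrate in $t$, which by Tonelli's theorem we may do at each point separately. Cutting the integral at $t=\rho_g(x)$ gives
\begin{align*}
&\int_0^\infty\min\{M^2f,\,t^{2s}M^2(L^sf)\}\,\Omega_tg\,\frac{dt}{t^{1+2s}}\\
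&\qquad\leq M^2(L^sf)\,Mg\int_0^{\rho_g}\Big(\frac t{\rho_g}\Big)^{\eps}\frac{dt}t+M^2f\,Mg\int_{\rho_g}^\infty\frac{dt}{t^{1+2s}}\\
&\qquad=\frac1\eps\,M^2(L^sf)\,Mg+\frac1{2s}\,M^2f\,M(L^sg).
\end{align*}
Exchanging $f$ and $g$ gives the bound for $I_t(g,f)$. Since $Mu\leq M^2u$, the theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm main}}]
Let $p'\in(1,\infty]$ be the exponent conjugate to $p$. Choose $0<\eps<\min\{1,2s\}$ so small that
$$\frac2{2-\eps}<\min\{p',p_1,p_2,\widetilde p_1,\widetilde p_2\}.$$
By Lemma \ref{lem M}, $M$ is bounded on the five corresponding Lebesgue spaces. Theorem \ref{thm dom} and H\"older's inequality therefore give
$$\int|\mathcal R(f,g)|\,h\,d\mu_k\lesssim\big(\|L^sf\|_{p_1}\|g\|_{p_2}+\|f\|_{\widetilde p_1}\|L^sg\|_{\widetilde p_2}\big)\|h\|_{p'}$$
for all $h\geq0$ in $L^{p'}(d\mu_k)$. By duality, $\|\mathcal R(f,g)\|_p$ is bounded by a constant times the right side of \eqref{leibniz}. So are $\|g\,L^sf\|_p$ and $\|f\,L^sg\|_p$, by H\"older's inequality. This proves Theorem \ref{thm main}, and with it Theorem \ref{thm BM}.
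\end{proof}

\begin{rem}
All the norms in \eqref{leibniz} are finite. Indeed, $w_t$ is symmetric with integral $1/2$, so the operators of Lemma \ref{lem kernel} are bounded on $L^q(d\mu_k)$ for $1\leq q\leq\infty$, uniformly in $t$. For an integer $n>s$ and $f\in\Sd$ it follows that $\|\psi(tD)f\|_q\lesssim\min\{\|f\|_q,\,t^{2n}\|L^nf\|_q\}$. Then \eqref{power} shows that $L^sf\in L^q(d\mu_k)$.
\end{rem}

\end{document}
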